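# The fixed-cluster repair trade-off via triangle-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahraei and Gastpar determined the trade-off between storage and repair bandwidth for the Fixed Cluster Repair System under functional repair. We give a short proof for all parameters. The graph that records which node helped to repair which has no triangle, and the counting argument behind Mantel's theorem then gives the whole trade-off.

## 1. The theorem and its history

### Model

Fix integers $n,k,s$ with $2\le s\le\lfloor n/k\rfloor$. Put $d=\lfloor n/s\rfloor$, so that $d\ge k$. The $n$ servers form $s$ *complete* clusters of size $d$ and one residual cluster of size $s_0=n-sd$.

A file has size (entropy) $M>0$, and each server stores at most $\alpha$. Servers fail one at a time. When one fails, an arbitrary complete cluster other than its own is chosen. Each of the $d$ servers of that cluster, the *helpers*, sends a function of its content of size at most $\beta$. A *newcomer* replaces the failed server and stores a function of these messages. The repair bandwidth is $\gamma=d\beta$.

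The triple $(M,\alpha,\beta)$ is *achievable* if some code lets any $k$ servers recover the file after every sequence of repairs. As usual, the file may be divided into arbitrarily many symbols. Thus only the ratios of $M,\alpha,\beta$ matter, and irrational ratios are understood as limits of rational ones.

For $0\le i\le k$ define
$$
C_i=(k-i)\alpha+i(d-k+i)\beta=k\alpha+i(d\beta-\alpha)-i(k-i)\beta. \tag{1}
$$
Put $m=\lfloor k/2\rfloor$ and
$$
D_i=k(d-k+1)+i(2k-i-1)\quad(0\le i<m),\qquad D_m=kd-m(k-m).
$$
Let $f(i)=Md/D_i$ and $f(-1)=\infty$.

**Theorem 1** (Sahraei and Gastpar [1, Theorem 1]).

(a) *Storage beyond $d\beta$ does not help. For $\alpha\le d\beta$, the triple $(M,\alpha,\beta)$ is achievable if and only if $M\le\min_{0\le i\le k}C_i$.*

(b) *No $\gamma<f(m)$ is achievable. If $f(i)\le\gamma<f(i-1)$ with $0\le i\le m$, the least achievable storage is*
$$
\alpha^*=\frac{M-i(d-k+i)\gamma/d}{k-i}.
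$$

### Previous work

The only proof of Theorem 1 that I know is the original one. It uses the information flow graph of Dimakis et al. [2], and its difficulty lies in bounding the minimum cut from below. It first bounds the cut by a sum of $k$ minima that depends on a sequence of cluster labels. Three lemmas follow.

1. The sequence is recoded as a binary sequence, using two running counters and an induction.
2. The binary sequence is sorted, using concavity in $\alpha$ and a second induction.
3. The resulting bound is optimized by cases.

The formula is then inverted, and network coding [3] is cited to pass from cuts to codes.

Two earlier results concern the case of two complete clusters. The family helper selection of Ahmad and Wang [4] includes that case, with the cut value expressed as a minimum over orderings. Silberstein and Etzion [5] used Turán's theorem to compute the file size of repetition codes placed on Turán graphs. For $K_{d,d}$ they obtained $kd-\lfloor k^2/4\rfloor$, which is $D_m$.

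### What is new

The new part is the proof of the cut bound, Lemma 2 below. It rests on one observation: for any number of clusters, the helper relation of a repair history is triangle-free. A single edge count then replaces the label sequences, the reduction to two clusters, the sorting, the concavity argument and both inductions. The count itself comes from a classical proof of Mantel's theorem [6].

Section 2 proves Theorem 1 from the standard passage from cuts to codes, which [1] also uses. That passage has nothing to do with clusters. Appendix A proves it for completeness, with one finite field serving for unboundedly many repairs. Appendix B is independent of the rest and shortens the proofs of the exact-repair theorems of [1]. No result of [1] is used.

## 2. Proof of Theorem 1

### Necessity

Let $A$ be a set of $k-i$ servers in cluster 1. Let $i$ distinct servers of cluster 2 fail in turn, and repair each from cluster 1. The contents of $A$, together with the $i(d-k+i)$ messages sent by the rest of cluster 1, determine the contents of $k$ servers and hence the file. Therefore $M\le C_i$.

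We may also let the servers of $A$ fail and be repaired beforehand, after which each has entropy at most $d\beta$. So the bound holds with $\min(\alpha,d\beta)$ in place of $\alpha$. From now on we assume $\alpha\le d\beta$.

### Sufficiency

Fix a finite repair history. A *node* is an initial server or a newcomer, so each repair creates a new node. Order the nodes by age, breaking ties among the initial nodes arbitrarily. The information flow graph [2] has the following edges:

- $v_{\rm in}\to v_{\rm out}$, of capacity $\alpha$, for every node $v$;
- $u_{\rm out}\to v_{\rm in}$, of capacity $\beta$, for every helper $u$ of a newcomer $v$;
- an edge of infinite capacity from the source to $v_{\rm in}$, for every initial node $v$;
- edges of infinite capacity from the out-vertices of some $k$ current nodes to a collector.

If, for every history and collector, every cut between the source and the collector has capacity at least $M$, then $(M,\alpha,\beta)$ is achievable (Appendix A). So the next lemma completes part (a).

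**Lemma 2.** *Every cut between the source and a collector has capacity at least $C_i$ for some $0\le i\le k$.*

*Proof.* Take a cut of finite capacity, and let $T$ be the collector's side. It contains at least $k$ out-vertices. As in [2], let $K$ consist of the $k$ oldest nodes whose out-vertices lie in $T$. Put
$$
B=\{v\in K: v_{\rm in}\in T\}.
$$
Since the cut is finite, all nodes of $B$ are newcomers. Form an undirected graph $G$ on $K$ by joining each $v\in B$ to those of its helpers that lie in $K$. Let $e$ be the number of edges of $G$.

Each node of $K\setminus B$ contributes $\alpha$ to the cut. Each $v\in B$ contributes $\beta$ for every helper outside $K$, because such a helper is older than $v$ and so its out-vertex is not in $T$. Hence
$$
\text{capacity}\ \ge\ (k-|B|)\alpha+(d|B|-e)\beta\ =\ k\alpha+|B|(d\beta-\alpha)-e\beta. \tag{2}
$$

*The graph $G$ has no triangle.* The youngest node of a triangle would have the other two as helpers. Those two would then lie in the same cluster, so neither could be a helper of the other.

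Let $i$ be the least size of a vertex cover of $G$, that is, of a set of vertices meeting every edge. Since $B$ is a cover, $|B|\ge i$. The neighbours of any vertex span no edge, so their complement is a cover. Thus every degree is at most $k-i$. Summing degrees over a cover of size $i$ gives $e\le i(k-i)$.

Substituting $|B|\ge i$ and $e\le i(k-i)$ into (2) gives the last expression in (1). ∎

### The explicit formula

Part (b) is part (a) solved for $\alpha$. Fix $\beta>0$ and let $F(\alpha)=\min_i C_i$ for $0\le\alpha\le d\beta$. From (1),
$$
C_{k-i}-C_i=(k-2i)(d\beta-\alpha),\qquad C_{i+1}-C_i=(d-k+2i+1)\beta-\alpha .
$$
By the first identity, only $i\le m$ matters. Put
$$
a_{-1}=0,\qquad a_i=(d-k+2i+1)\beta\quad(0\le i<m),\qquad a_m=d\beta .
$$
These numbers increase, and by the second identity $F=C_i$ on $[a_{i-1},a_i]$. So $F$ is continuous and strictly increasing, with $F(0)=0$. Substitution gives $F(a_i)=D_i\beta$ for $0\le i\le m$.

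The condition $f(i)\le\gamma<f(i-1)$ therefore says that $F(a_{i-1})<M\le F(a_i)$. In that case the least admissible $\alpha$ solves $C_i=M$, which is the stated formula. If $\gamma<f(m)$, then $M>F(d\beta)$ and no $\alpha$ is admissible. This proves Theorem 1. ∎

**Remark.** The minimum bandwidth is
$$
f(m)=\frac{dM}{kd-\lfloor k^2/4\rfloor},
$$
whereas with arbitrary sets of $d$ helpers it is $dM/\bigl(kd-\binom k2\bigr)$ [2]. The proof explains the difference. Clustering replaces the number of edges of a complete graph on $k$ vertices by the largest number of edges of a triangle-free one, and this number does not depend on $s$.

## Appendix A. From cuts to codes

The following argument is a form of Wu's path-weaving method [7]; see also [8]. It uses the integral max-flow min-cut theorem. It also uses the fact that a nonzero polynomial over $\mathbb F_q$ of total degree less than $q$ takes a nonzero value. After scaling, we may assume that $M,\alpha,\beta$ are positive integers.

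**Lemma 3.** *Suppose that, for every history and collector, every cut has capacity at least $M$. Then over any field of size $q>2M\cdot 2^{n\alpha}$ there is a linear code with parameters $(M,\alpha,\beta)$ that survives every sequence of repairs. Its coefficients at each repair depend only on the history so far.*

*Proof.* Replace every edge of finite capacity by parallel unit edges, one for each stored or transmitted symbol. Call a set of $M$ currently stored symbols *linked* if their edges are the last edges of $M$ paths from the source that share no unit edge. By max-flow min-cut, any $k$ current nodes hold a linked set. It therefore suffices to keep every linked set linearly independent, as linear forms in the $M$ file symbols.

Initially, store a Reed–Solomon codeword of length $n\alpha$ and dimension $M$. Any $M$ of its symbols are independent.

At a repair, regard the coefficients used by the helpers and the newcomer as indeterminates. Let $S$ be linked after the repair. A path ending at a new symbol finishes with three edges: a helper's stored symbol, a transmitted symbol, and the new symbol. Deleting the last two edges from every such path yields a set $S'$ that was linked before the repair.

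The paths share no unit edge, so some choice of coefficients in $\{0,1\}$ copies the symbols along the deleted edges. This choice makes $S$ a copy of the independent set $S'$. Hence the determinant of $S$ is a nonzero polynomial in the coefficients, of degree at most $2M$.

There are at most $2^{n\alpha}$ linked sets, so the product of their determinants is nonzero and has degree less than $q$. Choose coefficients at which it does not vanish. ∎

## Appendix B. The exact-repair theorems

Under *exact repair*, the newcomer must reproduce the lost content $X$. *Repair by transfer*, in the broad sense of [1], also requires $H(Y\mid X)=0$, where $Y=(Y_1,\dots,Y_d)$ is the download.

Assume $s_0<d$, as [1] does in defining Cubic Codes. A *type* is a tuple $(k_1,\dots,k_{s+1})$ of nonnegative integers with sum $k$ and $k_{s+1}\le s_0$. It records how many servers a collector reads in each cluster. Put
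$$
p_c=1-\frac{k_c}{d},\qquad P=\max_{\text{types}}\prod_c p_c,\qquad \gamma_{cc}=\frac{M}{d(1-P)}.
$$
If $k_a\ge k_b+2$, moving one unit from $k_a$ to $k_b$ increases $p_ap_b$. So the maximum is attained when the $k_c$ are as equal as the constraint allows, and $\gamma_{cc}$ is the value given in [1, Theorem 2].

**Theorem 4** ([1, Theorems 2–4]). *The bandwidth $\gamma_{cc}$ is achievable with repair by transfer, and is optimal in that model. If $s\in\{2,3\}$ and $s_0=0$, it is optimal among all exact-repair codes.*

The construction and the use of Han's inequality [9] are from [1]. The simplification is that one recursion gives both converses, and a choice of numbering replaces the calculation that averages over six permutations.

*Construction.* Index the symbols of an MDS codeword of dimension $d^{s+1}(1-P)$ by $\{1,\dots,d\}^{s+1}$. Server $j$ of cluster $c$ stores the $d^s$ symbols whose $c$-th coordinate is $j$. Any other complete cluster repairs it by transferring $d^{s-1}$ symbols per helper. A collector sees $d^{s+1}(1-\prod_c p_c)$ distinct symbols, which suffices to decode. Thus $\gamma=\gamma_{cc}$.

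*Converse.* Fix a type attaining $P$. For each server content $X$ and each permitted helper cluster, fix the download $Y$ used if that server is the first to fail. Let $\delta(X)$ be the largest value of $H(Y\mid X)$ over these downloads. Since $Y$ determines $X$,
$$
H(X)+\delta(X)\le\gamma .
$$

Independently in each cluster $c$, choose $k_c$ servers uniformly at random, and call their contents $Z_c$. Entropies are computed for fixed choices, and $\mathbb E$ averages over the choices. If $Y$ is the download of $X$ from cluster $c$, then for any fixed random variable $W$,
$$
\mathbb E\,H(X\mid W,Z_c)\ \le\ p_c\,H(Y\mid W)\ \le\ p_c\bigl(H(X\mid W)+\delta(X)\bigr). \tag{3}
$$
The second inequality follows from the chain rule. For the first, order cluster $c$ at random, take its first $k_c$ servers as the chosen ones, and expand $H(Y\mid W)$ by the chain rule in that order. The last $d-k_c$ terms sum to at least $H(X\mid W,Z_c)$. The expectations of the $d$ terms are nonincreasing, by symmetry and because conditioning reduces entropy. So the last $d-k_c$ account for at most a fraction $p_c$ of the total.

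For a nonempty cluster $r$ and $0\le c<r$, let $u_{r,c}$ and $\delta_r$ be the averages of $\mathbb E\,H(X\mid Z_1,\dots,Z_c)$ and $\delta(X)$ over the servers $X$ of cluster $r$. The chain rule, subadditivity and (3) give
$$
M\le\sum_r k_r u_{r,r-1},\qquad u_{r,0}\le\gamma-\delta_r,\qquad u_{r,c}\le p_c(u_{r,c-1}+\delta_r)\quad(1\le c<r). \tag{4}
$$

Under repair by transfer, every $\delta_r$ is zero. Since $k_r=d(1-p_r)$, the resulting sum telescopes:
$$
M\le\gamma\sum_r k_r\,p_1\cdots p_{r-1}=d\gamma(1-P).
$$

For exact repair with $s=3$ and $s_0=0$, number the clusters, keeping each $k_c$ with its cluster, so that $k_1\delta_1\ge k_3\delta_3$. Then (4) gives
$$
\begin{aligned}
M&\le k_1(\gamma-\delta_1)+k_2p_1\gamma+k_3p_2(p_1\gamma+\delta_3)\\
&=d\gamma(1-P)-k_1\delta_1+p_2k_3\delta_3\ \le\ d\gamma(1-P).
\end{aligned}
$$
For $s=2$ and $s_0=0$, the same calculation applies with the terms containing $k_3$ omitted. In every case $\gamma\ge\gamma_{cc}$. ∎

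## References

[1] S. Sahraei and M. Gastpar, *Increasing availability in distributed storage systems via clustering*, arXiv:1710.02653.

[2] A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright and K. Ramchandran, *Network coding for distributed storage systems*, IEEE Trans. Inform. Theory 56 (2010).

[3] T. Ho, M. Médard, R. Koetter, D. R. Karger, M. Effros, J. Shi and B. Leong, *A random linear network coding approach to multicast*, IEEE Trans. Inform. Theory 52 (2006).

[4] I. Ahmad and C.-C. Wang, *When can helper node selection improve regenerating codes? Part I: Graph-based analysis*, arXiv:1604.08231.

[5] N. Silberstein and T. Etzion, *Optimal fractional repetition codes based on graphs and designs*, arXiv:1401.4734.

[6] W. Mantel, *Problem 28*, Wiskundige Opgaven 10 (1907). For the proof by a largest independent set, see M. Aigner and G. M. Ziegler, *Proofs from THE BOOK*, chapter "In praise of inequalities".

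[7] Y. Wu, *Existence and construction of capacity-achieving network codes for distributed storage*, IEEE J. Sel. Areas Commun. 28 (2010).

[8] M. Gao and K. W. Shum, *Regenerating codes with minimal disk I/O cost achieving optimal tradeoff between storage and repair bandwidth*, arXiv:2601.09300.

[9] T. S. Han, *Nonnegative entropy measures of multivariate symmetric correlations*, Information and Control 36 (1978).
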